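\documentclass[a4paper,10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\BZ}{\mathbb{B}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Rot}{\mathbf{Rot}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Op}{\mathfrak{Op}}
\newcommand{\OpL}{\mathfrak{Op}^{\Gamma}_{\lambda}}
\newcommand{\Zak}{\mathcal{Z}}
\newcommand{\Jac}{\mathcal{J}}
\newcommand{\Force}{\mathcal{F}}
\newcommand{\Lone}{\mathcal{L}^1}
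\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\title{The Maxwell Operator of a Graded Photonic Crystal as Pseudodifferential Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Nittis and Lein proved that the Maxwell operator of a photonic crystal is a semiclassical pseudodifferential operator if the material weights are multiplied by slowly varying scalars. We extend their theorem to graded crystals, in which the discontinuous material interfaces themselves move. As long as the interfaces move by an isotopy, the theorem holds to all orders after a change of coordinates, also for strained and bianisotropic media. When the interfaces change topology, we show that it can fail already at first order in operator norm, but that the first-order calculus survives in trace norm: commutators with the Maxwell operator are quantized Poisson brackets. This holds for every locally monotone grading whose band functions have integrable gradients, with no regularity of the interfaces. It covers generic smooth gradings of two dielectrics and subanalytic level set gradings. For the latter we prove that ray optics remains valid across the topological transitions.
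\end{abstract}

\tableofcontents

\section{Introduction}
Light in a photonic crystal can be steered by letting the unit cell change slowly from place to place. Usually it is the geometry which changes rather than the materials: holes widen, rods thicken, spheres grow until they merge. Ray optics for such \emph{graded} crystals has long been in use \cite{RB99}, and there are formal derivations for various wave equations (e.~g.~\cite{Sch17,LOFL26}).

The rigorous theory for Maxwell's equations covers much less. Its basis is the theorem of De Nittis and Lein \cite[Theorem~1.3]{DL14a} that the Maxwell operator is a semiclassical pseudodifferential operator ($\Psi$DO) if permittivity and permeability are multiplied by smooth, slowly varying scalars. Their effective dynamics \cite{DL14b} and their ray optics limit \cite{DL17}, which admits bianisotropic crystals, concern the same modulations. Allaire, Palombaro and Rauch \cite{APR13} treat perturbations whose size is of second order in the scale parameter. In all of these works the interfaces between the materials stay in place. The purpose of this paper is to let them move.
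\medskip

\noindent
Let us first fix the setting. The electromagnetic field $\Psi = (\mathbf{E},\mathbf{H})$ in a lossless linear medium solves $\ii \partial_t \Psi = M_w \Psi$, where
\begin{align*}
	M_w := w^{-1} \, \Rot ,
	\qquad
	\Rot := \bA \cdot (- \ii \nabla) ,
	\qquad
	k \cdot \bA := \begin{pmatrix} 0 & - k^{\times} \\ k^{\times} & 0 \end{pmatrix} ,
\end{align*}
and $k^{\times} \psi = k \times \psi$. The \emph{weight} $w$ is a Borel function with values in the hermitian $6 \times 6$ matrices such that $c \leq w \leq c^{-1}$ for some $c > 0$. Its diagonal blocks are the permittivity $\varepsilon$ and the permeability $\mu$. The operator $M_w$ is selfadjoint for the energy scalar product $\langle \Psi , w \Psi' \rangle$, and it is unitarily equivalent to
\begin{align*}
	H_w := w^{-1/2} \, \Rot \; w^{-1/2}
	\qquad \text{on } L^2(\R^3,\C^6) .
\end{align*}
We take the lattice $\Gamma = \Z^3$ and write $\T^3 = \R^3 / \Gamma$. Other lattices reduce to this one by a linear change of coordinates.

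\begin{assumption}[Graded crystal]\label{ass:basic}
	The medium is $w_{\lambda}(x) := w(\lambda x , x)$, $0 < \lambda \ll 1$, where $w(r,y)$ is a weight on $\R^3 \times \T^3$.
\end{assumption}

This assumption is in force throughout. We abbreviate $H_{\lambda} := H_{w_{\lambda}}$. The \emph{frozen crystal} $w(r) := w(r,\cdot)$ is periodic, so the Zak transform $\Zak$ decomposes $H(r) := H_{w(r)}$ into the fibers
\begin{align*}
	H(r,k) = w(r)^{-1/2} \, \Rot(k) \, w(r)^{-1/2} ,
	\qquad
	\Rot(k) := \Rot + k \cdot \bA ,
\end{align*}
on $L^2(\T^3,\C^6)$, where $k$ runs through the Brillouin torus $\BZ$. For $k \neq 0$ the non-zero eigenvalues $\ldots \leq \omega_{-1}(r,k) < 0 < \omega_1(r,k) \leq \ldots$ are the band functions, and $\varphi_n(r,k)$ denotes corresponding orthonormal eigenvectors.

The case of \cite{DL14a} is $w(r,y) = \mathrm{diag} \bigl ( \tau_{\varepsilon}(r)^{-2} \varepsilon(y) , \tau_{\mu}(r)^{-2} \mu(y) \bigr )$. If an interface moves with $r$, then $r \mapsto w(r) \in L^{\infty}$ is not even continuous, and $w(r)^{-1} \Rot(k)$ lies in no H\"ormander class. As long as the motion is an isotopy, this is an artifact of the coordinates. We can strain the lattice at the same time.

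\begin{assumption}[Smooth gradings]\label{ass:smooth}
	\leavevmode
	\begin{enumerate}[(i)]
		\item The strain $\Xi$ is an orientation-preserving diffeomorphism of $\R^3$ with $(D \Xi)^{\pm 1} \in C^{\infty}_{\mathrm{b}}$.
		\item $h_r(y) = y + u(r,y)$, where $u \in C^{\infty}_{\mathrm{b}} \bigl ( \R^3 , W^{1,\infty}(\T^3,\R^3) \bigr )$ and $\lvert h_r(y) - h_r(y') \rvert \geq c \lvert y - y' \rvert$.
		\item $\widetilde{w}(r,y) := w \bigl ( r , h_r(y) \bigr )$ is smooth in $r$, and each $r$-derivative is bounded on $\R^3 \times \T^3$.
	\end{enumerate}
\end{assumption}

For instance, take any two homogeneous materials separated by $\{ y : F(s(r),y) = 0 \}$. If $F$ is smooth and $s \in C^{\infty}_{\mathrm{b}}$ takes values in a compact convex set of parameters for which $0$ is a regular value of $F(s,\cdot)$, then Ehresmann's theorem provides $h_r$.

\begin{thm}[All orders]\label{thm:smooth}
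	Suppose Assumption~\ref{ass:smooth} holds, and let $M_{\lambda}$ be the Maxwell operator with weight $w \bigl ( \Xi(\lambda x) , \Xi(\lambda x) / \lambda \bigr )$. For small $\lambda$ there is a bi-Lipschitz change of coordinates, acting on fields by an energy-preserving isomorphism $V_{\lambda}$, such that $\Zak V_{\lambda} M_{\lambda} V_{\lambda}^{-1} \Zak^{-1} = \Op_{\lambda}(\mathcal{M}_{\lambda})$ with
	\begin{align}
		\mathcal{M}_{\lambda}(r,k) = W_{\lambda}(r) \, \Rot(k) + \frac{\ii \lambda}{2} \sum_{j=1}^3 \partial_{r_j} W_{\lambda}(r) \, \bA_j .
		\label{eqn:symbol}
	\end{align}
	Here $W_{\lambda}(r)$ is multiplication by the inverse of the matrix \eqref{eqn:v_lambda}, and $\mathcal{M}_{\lambda}$ is an equivariant semiclassical symbol in $AS^1_{0,\mathrm{eq}} \bigl ( \mathcal{B}(\mathfrak{d} , L^2(\T^3,\C^6)) \bigr )$. If $\Xi = \id$ and $u = 0$, then $V_{\lambda} = \id$, $W_{\lambda} = w^{-1}$ and $\mathcal{M}_{\lambda} \in AS^1_{1,\mathrm{eq}}$.
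\end{thm}

The last sentence contains \cite[Theorem~1.3]{DL14a}.
\medskip

\noindent
One would like to dispense with the isotopy. Inclusions appear, touch and merge along surfaces in $r$-space, and such transitions persist under small perturbations. No smooth calculus can cover them in general (Proposition~\ref{prop:sharp}). Our main result is that the part of the calculus which governs ray optics does survive. From here on there is no strain.

\begin{assumption}[Locally monotone gradings]\label{ass:monotone}
	Let $\Omega \subseteq \R^3$ be open.
	\begin{enumerate}[(i)]
		\item For each $r \in \R^3$ we have $\lim_{r' \to r} w(r',y) = w(r,y)$ for almost every $y$.
		\item For each $r_0 \in \Omega$ there are a smooth family $h_r = \id + u(r,\cdot)$ of diffeomorphisms of $\T^3$ with $u(r_0,\cdot) = 0$, a basis $e_1 , e_2 , e_3$ of $\R^3$ and $C > 0$ such that $\widetilde{w}(r,y) = w(r,h_r(y))$ satisfies
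		\begin{align*}
			\widetilde{w}(r + t e_j , y) \geq \widetilde{w}(r,y) - C t
		\end{align*}
		for all $j$ and $y$, all $r$ near $r_0$ and all small $t \geq 0$.
		\item The band functions $\omega_n$ belong to $W^{1,1}_{\mathrm{loc}}(\Omega \times \BZ)$.
	\end{enumerate}
\end{assumption}

No regularity in $y$ is required, so the inclusions may be arbitrary Borel sets. Condition (iii) says that the classical force $- \nabla_r \omega_n$ exists as a function. Since it may be unbounded, we measure symbols in
\begin{align*}
	\Lone := L^1 \bigl ( \R^3 \times \BZ \, , \, \Sch_1(L^2(\T^3,\C^6)) \bigr )
\end{align*}
and operators in the matching norm $\lambda^3 \norm{\cdot}_1$, where $\Sch_1$ is the trace class.

Let $1_{\beta}$ be the indicator function of the cell $\beta + [0,1)^3$, $\beta \in \Gamma$. An \emph{elementary symbol} is a family $E(r)$ of periodic operators whose blocks $1_0 E(r) 1_{\gamma}$ belong to $C_{\mathrm{c}}(\R^3,\Sch_1)$ and vanish for all but finitely many $\gamma$. We identify it with its fibers $E(r,k)$; by Fej\'er's theorem such symbols are dense in $\Lone$. Its quantization is
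\begin{align*}
	\OpL(E) := \sum_{\beta \in \Gamma} 1_{\beta} \, E(\lambda \beta) .
\end{align*}
If $E$ is smooth in $r$, the blocks of this operator differ from those of the Weyl quantization by $O(\lambda)$, so the choice of ordering plays no role below.

\begin{defn}[Symbols in trace norm]\label{defn:symbol}
	A family $A_{\lambda}$ of trace class operators has the symbol $A \in \Lone$, written $A_{\lambda} \simeq A$, if for every $\delta > 0$ there is an elementary $E$ with
	\begin{align*}
		\norm{A - E}_{\Lone} \leq \delta ,
		\qquad
		\limsup_{\lambda \to 0} \lambda^3 \norm{A_{\lambda} - \OpL(E)}_1 \leq \delta .
	\end{align*}
\end{defn}

A \emph{scalar observable} is a function $a \in C^{\infty}_{\mathrm{c}} \bigl ( \Omega \times \BZ \times (\R \setminus \{ 0 \}) \bigr )$ of position, crystal momentum and frequency. It defines two elements of $\Lone$,
\begin{align*}
	a(H) &:= \sum_n a(r,k,\omega_n) \, \lvert \varphi_n \rangle \langle \varphi_n \rvert ,
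	\\
	\{ \omega , a \} &:= \sum_n \bigl ( \nabla_k \omega_n \cdot (\nabla_r a)(r,k,\omega_n) - \nabla_r \omega_n \cdot (\nabla_k a)(r,k,\omega_n) \bigr ) \, \lvert \varphi_n \rangle \langle \varphi_n \rvert .
\end{align*}
The second is independent of the choice of eigenvectors, because $\nabla \omega_n = \nabla \omega_m$ almost everywhere on $\{ \omega_n = \omega_m \}$.

\begin{thm}[First-order calculus]\label{thm:main}
	Suppose Assumption~\ref{ass:monotone} holds.
	\begin{enumerate}[(i)]
		\item For every scalar observable $a$ there are operators $A_{\lambda}$, preserving the domain of $H_{\lambda}$, with
		\begin{align*}
			A_{\lambda} \simeq a(H) ,
			\qquad
			\frac{\ii}{\lambda} [H_{\lambda} , A_{\lambda}] \simeq \{ \omega , a \} .
		\end{align*}
		\item Let $a_t$, $0 \leq t \leq T$, be a smooth family of scalar observables with common compact support. If $A_{\lambda} \simeq a_0(H)$ and $A'_{\lambda} \simeq a_T(H)$, then
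		\begin{align*}
			\limsup_{\lambda \to 0} \lambda^3 \bigl \lVert \e^{\ii T H_{\lambda} / \lambda} A_{\lambda} \e^{- \ii T H_{\lambda} / \lambda} - A'_{\lambda} \bigr \rVert_1
			\leq \int_0^T \dd t \, \bigl \lVert (\partial_t a_t)(H) - \{ \omega , a_t \} \bigr \rVert_{\Lone} .
		\end{align*}
	\end{enumerate}
\end{thm}

The next theorem verifies the assumption for the usual gradings. A \emph{two-phase crystal} has $w = w_{\mathrm{in}}$ where $F(r,y) < 0$ and $w = w_{\mathrm{out}}$ elsewhere, with constant matrices $w_{\mathrm{in}} \geq w_{\mathrm{out}} > 0$. Any two isotropic non-magnetic dielectrics can be ordered in this way, whatever their contrast.

\begin{thm}[Admissible gradings]\label{thm:examples}
	Assumption~\ref{ass:monotone} holds for
	\begin{enumerate}[(i)]
		\item every $w$ which is Lipschitz in $r$, uniformly in $y$, with $\Omega = \R^3$;
		\item two-phase crystals with $F$ in a residual subset of $C^{\infty}(\R^3 \times \T^3)$, with $\Omega = \R^3$;
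		\item two-phase crystals with $F(r,y) = F_0(y) - s(r)$, where $s$ is smooth and $F_0$ is Lipschitz and subanalytic with level sets of measure zero, with $\Omega = \{ \nabla s \neq 0 \}$.
	\end{enumerate}
\end{thm}

Case (iii) includes gyroids and overlapping spheres or rods over the whole range of filling fractions. Here the bound of Theorem~\ref{thm:main}~(ii) yields an Egorov theorem. To leading order, light crosses a topological transition without reflection and without a change of band.

\begin{cor}[Ray optics across transitions]\label{cor:rays}
	In case (iii) of Theorem~\ref{thm:examples}, let $\mathcal{O} \subset \Omega \times (\BZ \setminus \{ 0 \})$ be the open set where $\omega_n$ is simple and $\nabla s \cdot \nabla_k \omega_n \neq 0$, and let $\pi_n = \lvert \varphi_n \rangle \langle \varphi_n \rvert$. The absolutely continuous solutions of $\dot{r} = \nabla_k \omega_n$, $\dot{k} = - \nabla_r \omega_n$ form a continuous local flow $\Phi_t$ on $\mathcal{O}$. If $a \in C_{\mathrm{c}}(\mathcal{O})$ and $\Phi_{-t}$ is defined on $\supp a$ for $0 \leq t \leq T$, then
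	\begin{align*}
		A_{\lambda} \simeq a \, \pi_n
		\quad \Longrightarrow \quad
		\e^{\ii T H_{\lambda} / \lambda} A_{\lambda} \e^{- \ii T H_{\lambda} / \lambda} \simeq (a \circ \Phi_T) \, \pi_n .
	\end{align*}
\end{cor}

Finally, the trace norm cannot be replaced by the operator norm, even for flat interfaces.

\begin{prop}[No calculus in operator norm]\label{prop:sharp}
	Consider the two-phase crystal with $F = \sin^2(\pi y_1) - r_1$, $w_{\mathrm{in}} = 2 \, \id$ and $w_{\mathrm{out}} = \id$.
	\begin{enumerate}[(i)]
		\item Its band functions are not all locally Lipschitz in $r$. In particular, they are not those of the principal part of a smooth symbol \eqref{eqn:symbol}.
		\item There is a scalar observable $a$ such that no uniformly bounded family $A_{\lambda} \simeq a(H)$ satisfies $\norm{[H_{\lambda} , A_{\lambda}]} = O(\lambda)$.
	\end{enumerate}
\end{prop}

Let us point out the limits of Theorem~\ref{thm:main}. It gives no rate of convergence. It controls $\lambda^3 \Tr(\varrho A_{\lambda})$ uniformly for $\norm{\varrho} \leq 1$, so it describes incoherent light rather than a single wave packet. Non-concentration conditions of this kind are familiar from Schr\"odinger operators with rough potentials \cite{AFFGP11,FLP12}. We do not treat topological transitions between materials whose weights are not ordered, nor band functions whose gradient has a singular part.
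\medskip

\noindent
The main difficulty is the following. Neighboring cells differ by $O(1)$ on a thin set, and the commutator in Theorem~\ref{thm:main} is governed by the field energy in this set. Near corners, contact points and rough interfaces the fields are unbounded, and regularity theory does not control this energy. We bound it instead by the increment of the spectral sum $\sum \omega^{-4}$. These increments telescope along a monotone grading.

The paper is organized as follows. Section~\ref{sec:graded} constructs the change of coordinates. Section~\ref{sec:periodic} contains the energy bound, a Hadamard formula for arbitrary monotone families of weights, and the proof of Theorem~\ref{thm:examples}. The remaining results are proven in Section~\ref{sec:pseudo}.

\subsection{Notation and remarks}
We set $(T_{\gamma} \Psi)(x) = \Psi(x + \gamma)$ and $(\Zak \Psi)(k,y) = \sum_{\gamma \in \Gamma} \e^{- \ii k \cdot (y + \gamma)} \Psi(y + \gamma)$, so $T_{\gamma}$ has the fibers $\e^{\ii k \cdot \gamma}$. The torus $\BZ = \R^3 / 2 \pi \Z^3$ is represented by $[-\pi,\pi)^3$ and has total measure $1$. As in \cite[Section~4]{DL14a}, $\Op_{\lambda}$ is the Weyl quantization with $r \mapsto \ii \lambda \nabla_k$, the space $\mathfrak{d}$ is the domain of $\Rot(0)$, and $AS^1_{\rho,\mathrm{eq}}$ consists of the equivariant H\"ormander symbols of order $1$ and type $\rho$ with an asymptotic expansion in $\lambda$.

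Adjoints and the Schatten norms $\norm{\cdot}_p$ on $\Sch_p$ refer to unweighted $L^2$-spaces. A $3 \times 3$ matrix acts on $\C^6$ by acting on $\mathbf{E}$ and $\mathbf{H}$ separately. Constants $C$ may change from line to line, and $c$ is decreased when new weights are introduced. We often use that if bounded operators $E_j$ converge $*$-strongly (i.~e.~strongly, together with their adjoints) and $A \in \Sch_p$, then $E_j A$ and $A E_j$ converge in $\Sch_p$.

\section{The graded Maxwell operator}\label{sec:graded}

\subsection{General properties}\label{sec:general}
We recall two standard facts, neither of which needs any regularity of $w$.

The first is \emph{finite speed of propagation}. By the energy estimate on cones, $\e^{- \ii t H_w} \Psi$ is supported within distance $\lvert t \rvert / c$ of $\supp \Psi$, and it depends only on the values of $w$ there. Let
\begin{align*}
	\mathcal{A} := \bigl \{ f \in \mathcal{S}(\R) \; \big \vert \; \widehat{f} \in C^{\infty}_{\mathrm{c}}(\R) , \; f(0) = 0 \bigr \} ,
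\end{align*}
a dense subspace of $C_0(\R \setminus \{ 0 \})$. For $f \in \mathcal{A}$ and compactly supported $\chi$, the operator $f(H_w) \chi$ lives in a ball whose radius does not depend on $w$. It can be computed on any large torus which carries the same weight on that ball.

The second is \emph{covariance} \cite{Pic84,WP96}. Let $X$ be an orientation-preserving bi-Lipschitz map of $\R^3$ with Jacobian $\Jac$, and set $V \Psi := \Jac^T \, \Psi \circ X$. Then $V$ preserves the domain of $\Rot$, and $\Rot \, V \Psi = \det \Jac \; \Jac^{-1} (\Rot \, \Psi) \circ X$. Therefore
\begin{align}
	V M_w V^{-1} = M_{X^* w} ,
	\qquad
	X^* w := \det \Jac \; \Jac^{-1} \, (w \circ X) \, \Jac^{-T} ,
	\label{eqn:covariance}
\end{align}
and $V$ is unitary for the two energy scalar products. If $X$ commutes with lattice translations and $w$ is periodic, then $w$ and $X^* w$ have the same band functions.

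\subsection{Straightening of the interfaces}

\begin{lem}\label{lem:straighten}
	Suppose $\Xi$ and $u$ satisfy Assumption~\ref{ass:smooth}~(i) and (ii). For small $\lvert \lambda \rvert$ let $\rho = \rho_{\lambda}(r,y)$ be the solution of $\rho = r + \lambda \, u(\rho,y)$. Then for small $\lambda > 0$
	\begin{align*}
		X_{\lambda}(x) := \lambda^{-1} \, \Xi^{-1} \bigl ( \rho_{\lambda}(\lambda x , x) \bigr )
	\end{align*}
	is an orientation-preserving bi-Lipschitz map. It pulls $w \bigl ( \Xi(\lambda x) , \Xi(\lambda x) / \lambda \bigr )$ back to $v_{\lambda}(\lambda x , x)$, where
	\begin{align}
		v_{\lambda}(r,y) &:= \det \Jac_{\lambda} \; \Jac_{\lambda}^{-1} \, \widetilde{w}(\rho,y) \, \Jac_{\lambda}^{-T} ,
		\label{eqn:v_lambda}
		\\
		\Jac_{\lambda}(r,y) &:= D(\Xi^{-1})(\rho) \, \bigl ( 1 - \lambda D_r u(\rho,y) \bigr )^{-1} \bigl ( 1 + D_y u(\rho,y) \bigr ) .
		\notag
	\end{align}
	For $y$ outside a null set, $\rho - r$ and $\Jac_{\lambda}^{\pm 1}$ are smooth in $(\lambda,r)$, and they and all their derivatives are bounded uniformly in $y$.
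\end{lem}
\begin{proof}
	Let $\lvert \lambda \rvert \norm{D_r u}_{\infty} \leq 1/2$. The contraction principle and implicit differentiation give $\rho$ and its bounds. The point $z(x) := \rho_{\lambda}(\lambda x , x) / \lambda$ is characterized by $z = h_{\lambda z}(x)$. Each $h_r$ is an injective bounded perturbation of the identity, hence an orientation-preserving homeomorphism. So $x \mapsto z(x)$ is bijective, and it is bi-Lipschitz because
	\begin{align*}
		\bigl \lvert (z - z') - \bigl ( h_{\lambda z}(x) - h_{\lambda z}(x') \bigr ) \bigr \rvert \leq \tfrac{1}{2} \lvert z - z' \rvert .
	\end{align*}
	Apply Rademacher's theorem to all $\partial_r^{\alpha} u(r,\cdot)$ with rational $r$. Their difference quotients in $y$ are Lipschitz in $r$, uniformly in the increment. Hence, for $y$ outside one null set, $D_y u(r,y)$ exists for all $r$ and is smooth in $r$ with uniform bounds. Moreover, $1 + D_y u$ has positive determinant and an inverse bounded by $c^{-1}$. Differentiating $z = x + u(\lambda z , x)$ gives $D X_{\lambda}(x) = \Jac_{\lambda}(\lambda x , x)$. The weight at $X_{\lambda}(x)$ is $w(\lambda z , z) = \widetilde{w}(\rho,x)$, and \eqref{eqn:covariance} yields \eqref{eqn:v_lambda}.
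\end{proof}

For $\Xi = \id$ the weight $v(r) := v_0(r,\cdot) = h_r^* w(r)$ has the band functions $\omega_n(r,k)$. In the situation of Assumption~\ref{ass:monotone}~(ii), $D h_r$ is Lipschitz in $r$, so $v$ obeys the same kind of one-sided bound as $\widetilde{w}$. Since $v \geq c$, there is a $C_0$ such that near $r_0$
\begin{align}
	t \mapsto \e^{C_0 t} \, v(r + t e_j , y) \quad \text{is non-decreasing.}
	\label{eqn:v_monotone}
\end{align}

\section{Properties of the periodic Maxwell operator}\label{sec:periodic}
We now study how the Maxwell operator on a fixed torus $\T_L := \R^3 / L \Gamma$, $L \in \mathbb{N}$, depends on its weight. The fields belong to the space $\mathfrak{h}$ of $L^2_{\mathrm{loc}}$-functions with $\Psi(x + L \gamma) = \e^{\ii L \kappa \cdot \gamma} \Psi(x)$ for a fixed $\kappa \in \R^3$. For $L = 1$ and $\kappa = k$ this is the fiber at $k$, up to multiplication by $\e^{\ii k \cdot y}$. Constants may depend on $c$, $L$ and $\kappa$, but not otherwise on the weights.

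\subsection{Reduction to the transversal subspace}
Let $Q$ be the orthogonal projection onto $\ker \Rot$, and let $R$ be the inverse of $\Rot$ on $(\ker \Rot)^{\perp}$, extended by zero. An expansion in plane waves shows $R \in \Sch_4$. For a weight $w$ on $\T_L$ we set
\begin{align*}
	\Lambda_w := Q (Q w Q)^{-1} Q ,
	\qquad
	P_w := 1 - \Lambda_w w ,
	\qquad
	S_w := w P_w ,
	\qquad
	K_w := R S_w .
\end{align*}
Thus $P_w$ is the projection along $\ker \Rot$ which is orthogonal for the energy scalar product. The operator $S_w = P_w^* w P_w$ is selfadjoint, and
\begin{align}
	\langle \psi , S_w \psi \rangle = \min_{q \in \ker \Rot} \langle \psi + q , w (\psi + q) \rangle .
	\label{eqn:min}
\end{align}
Hence $S_w$ is non-decreasing in $w$, and $c (1 - Q) \leq S_w \leq c^{-1} (1 - Q)$.

Since $M_w P_w K_w = P_w$ and $K_w P_w = K_w$, the operator $P_w K_w$ is the inverse of $M_w$ on the range of $P_w$, extended by zero on the kernel. We will work with its fourth power and the trace thereof,
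\begin{align*}
	Y_w := P_w K_w^4 ,
	\qquad
	\zeta(w) := \Tr K_w^4 = \sum \omega^{-4} ,
\end{align*}
where the sum runs over the non-zero eigenvalues of $M_w$.

\begin{lem}\label{lem:basic}
	\leavevmode
	\begin{enumerate}[(i)]
		\item The modulus of the $n$th positive or negative eigenvalue of $M_w$ is non-increasing in $w$ and homogeneous of degree $-1$.
		\item If $w_j \to w$ in measure, then the eigenvalues and $\zeta(w_j)$ converge. So do $Y_{w_j}$ and $f(H_{w_j})$, $f \in \mathcal{A}$, in trace norm.
	\end{enumerate}
\end{lem}
\begin{proof}
	(i) The reciprocal eigenvalues are the min-max values of $\langle \psi , R \psi \rangle / \langle \psi , S_w^{-1} \psi \rangle$ on $(\ker \Rot)^{\perp}$.

	(ii) The operators $w_j^{\pm 1/2}$, $\Lambda_{w_j}$, $P_{w_j}$ and $S_{w_j}$ converge $*$-strongly. Hence $K_{w_j}$ and the selfadjoint operators $G_{w_j} := w_j^{1/2} P_{w_j} K_{w_j} w_j^{-1/2}$ converge in $\Sch_4$. It remains to note that $f(H_w) = G_w^4 \, g(G_w)$ for the continuous function $g(t) = t^{-4} f(1/t)$.
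\end{proof}

\subsection{Estimates on order intervals}
For weights $v$, $w$ and a bounded real function $\chi$ on $\T_L$ we define
\begin{align*}
	B_{\chi}(v,w) := Y_v^* \, \chi \, (w - v) \, Y_w .
\end{align*}
The next lemma is the heart of the paper. It says that $B_{\chi}$ is controlled by $\zeta$, almost additive, and almost monotone in a local sense.

\begin{lem}\label{lem:key}
	Let $v$, $w$, $z$ lie between two weights $w_- \leq w_+$, and set $\varpi := \zeta(w_+) - \zeta(w_-)$.
	\begin{enumerate}[(i)]
		\item If $\sum_j \lvert \chi_j \rvert \leq 1$, then $\sum_j \norm{B_{\chi_j}(v,w)}_1 \leq C \varpi$.
		\item If $\chi$ is smooth, then $\norm{B_{\chi}(v,w) + B_{\chi}(w,z) - B_{\chi}(v,z)}_1 \leq C_{\chi} \varpi^{5/4}$.
		\item If $\chi \geq 0$ is smooth and $v \leq w \leq z$ on $\supp \chi$, then $\norm{B_{\chi}(v,w)}_1 \leq \norm{B_{\chi}(v,z)}_1 + C_{\chi} \varpi^{5/4}$.
	\end{enumerate}
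\end{lem}
\begin{proof}
	Put $U := w_+ - w_-$ and $\Delta := (S_{w_+} - S_{w_-})^{1/2}$. We write $O(t)$ for an operator of norm at most $C t$. As $-U \leq w - v \leq U$, we have $w - v = U^{1/2} \Theta U^{1/2}$ for a matrix function with $\lvert \Theta \rvert \leq 1$.

	\emph{Step 1: factorizations.} All the projections $P_w$ have the same kernel, so $P_w P_v = P_w$. Together with $Q S_v = 0$ this gives
	\begin{align}
		P_w - P_v = - \Lambda_w (w - v) P_v ,
		\qquad
		S_w - S_v = P_v^* (w - v) P_w .
		\label{eqn:differences}
	\end{align}
	Using $P_{w_+} \psi$ as a competitor in \eqref{eqn:min} for $w_-$, we find $\norm{U^{1/2} P_{w_+} \psi} \leq \norm{\Delta \psi}$. The first identity in \eqref{eqn:differences}, with $v = w_+$, extends this to all $P_w$ up to a constant. Consequently,
	\begin{align}
		U^{1/2} P_w = O(1) \Delta ,
		\qquad
		P_w - P_v = O(1) \Delta ,
		\qquad
		S_w - S_v = \Delta \, O(1) \Delta .
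		\label{eqn:factor}
	\end{align}

	\emph{Step 2: the energy bound.} For two weights $w_0 \leq w_1$ let $D := S_{w_1} - S_{w_0} \geq 0$ and $S_t := S_{w_0} + t D$. Then
	\begin{align*}
		\frac{\dd}{\dd t} \Tr (R S_t)^4 = 4 \Tr \bigl ( D \, (R S_t R) \, S_t \, (R S_t R) \bigr ) \geq 4 c \, \norm{D^{1/2} R S_t R}_2^2 .
	\end{align*}
	The operator in the last norm is affine in $t$. In any Hilbert space,
	\begin{align*}
		\int_0^1 \dd t \, \norm{(1 - t) \psi_0 + t \psi_1}^2 \geq \tfrac{1}{6} \bigl ( \norm{\psi_0}^2 + \norm{\psi_1}^2 \bigr ) .
	\end{align*}
	Hence $\norm{D^{1/2} R S_{w_i} R}_2^2 \leq C \bigl ( \zeta(w_1) - \zeta(w_0) \bigr )$ holds at both endpoints $i = 0 , 1$. We apply this to the pairs $(w_- , w)$ and $(w , w_+)$ at their common endpoint $w$ and add. The result is $\norm{\Delta R S_w R}_2^2 \leq C \varpi$. Since $c \, \Delta R^2 \Delta \leq \Delta R S_w R \Delta$, we obtain
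	\begin{align}
		\norm{\Delta K_w^2}_2 \leq C \varpi^{1/2} ,
		\qquad
		\norm{R \Delta} \leq C \varpi^{1/4} .
		\label{eqn:energy}
	\end{align}
	In particular, $\norm{U^{1/2} Y_w}_2^2 \leq C \varpi$. Now (i) follows from
	\begin{align*}
		\norm{B_{\chi_j}(v,w)}_1 \leq \norm{\lvert \chi_j \rvert^{1/2} U^{1/2} Y_v}_2 \, \norm{\lvert \chi_j \rvert^{1/2} U^{1/2} Y_w}_2
	\end{align*}
	and the Cauchy--Schwarz inequality in $j$.

	\emph{Step 3: freezing the outer factors.} By \eqref{eqn:factor},
	\begin{align*}
		\Delta (K_w^4 - K_v^4) = \sum_{j=0}^3 (\Delta K_w^j) \, (R \Delta) \, O(1) \, (\Delta K_v^{3-j}) .
	\end{align*}
	In each term either $j \geq 2$ or $3 - j \geq 2$, so \eqref{eqn:energy} bounds the Hilbert--Schmidt norm by $C \varpi^{3/4}$. Set $K := K_{w_-}$ and
	\begin{align*}
		b(v,w) := P_v^* \chi (w - v) P_w = P_v^* \chi S_w - S_v \chi P_w .
	\end{align*}
	This operator has the form $\Delta \, O(1) \Delta$. Therefore
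	\begin{align}
		\norm{B_{\chi}(v,w) - (K^4)^* \, b(v,w) \, K^4}_1 \leq C_{\chi} \varpi^{5/4} .
		\label{eqn:frozen_factors}
	\end{align}

	\emph{Step 4: a div-curl estimate.} Let $v'$, $w'$ be two more weights between $w_-$ and $w_+$. We have $S_{w'} - S_{v'} = \Rot \, R \, (S_{w'} - S_{v'})$, and the range of $P_w - P_v$ lies in $\ker \Rot$. As $[\Rot , \chi]$ is bounded, \eqref{eqn:factor} and \eqref{eqn:energy} give
	\begin{align}
		(P_w - P_v)^* \chi (S_{w'} - S_{v'})
		= - (P_w - P_v)^* [\Rot , \chi] \, R \, (S_{w'} - S_{v'})
		= \Delta \, O(\varpi^{1/4}) \Delta .
		\label{eqn:divcurl}
	\end{align}
	Placed between $(K^4)^*$ and $K^4$, such a term has trace norm at most $C_{\chi} \varpi^{5/4}$. Expanding, and using $P_w^* \chi S_w = S_w \chi P_w$, one checks the identities
	\begin{align*}
		b(v,w) + b(w,z) - b(v,z) &= (P_w - P_v)^* \chi (S_z - S_w) - (S_w - S_v) \chi (P_z - P_w) ,
		\\
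		b(v,w) + (P_w - P_v)^* \chi (S_w - S_v) &= P_w^* \chi (w - v) P_w + (P_w - P_v)^* \chi v (P_w - P_v) .
	\end{align*}
	The first one, with \eqref{eqn:frozen_factors} and \eqref{eqn:divcurl}, proves (ii). Under the hypotheses of (iii), the second one shows that $B_{\chi}(v,w)$ and $B_{\chi}(w,z)$ lie within $C_{\chi} \varpi^{5/4}$ of positive operators $N_1$ and $N_2$. Since $\norm{N_1}_1 \leq \norm{N_1 + N_2}_1$, (iii) follows from (ii).
\end{proof}

\subsection{A Hadamard formula for monotone families}
We use the sewing lemma \cite{You36,FdP06} in the following form. Let $\zeta$ be continuous and non-decreasing on an interval, and let $B(t,t')$ take values in a Banach space. Suppose that for $t \leq t' \leq t''$
\begin{align*}
	\norm{B(t,t') + B(t',t'') - B(t,t'')} \leq C \bigl ( \zeta(t'') - \zeta(t) \bigr )^{5/4} .
\end{align*}
Then the Riemann sums of $B$ over $[t,t']$ converge to the increment $I(t') - I(t)$ of a function $I$, and this increment differs from $B(t,t')$ by at most $C' \bigl ( \zeta(t') - \zeta(t) \bigr )^{5/4}$.

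For a family of weights $v(p,x)$ and a \emph{profile} $\xi : \T_L \to \R^m$, we write $v(p + \lambda \xi)$ for the weight $x \mapsto v(p + \lambda \xi(x) , x)$.

\begin{prop}\label{prop:hadamard}
	Let $\mathcal{P} \subset \R^m$ be an open box and $v(p,x)$ a weight on $\mathcal{P} \times \T_L$ which is non-decreasing in each $p_i$. Suppose $p \mapsto v(p)$ is continuous in measure and $\zeta(p) := \zeta(v(p))$ belongs to $W^{1,1}_{\mathrm{loc}}(\mathcal{P})$. Then for each smooth $\chi \geq 0$ there is $N^{\chi} \in L^1_{\mathrm{loc}}(\mathcal{P},\Sch_1)^m$ with the following property.

	Let the profiles $\xi$, $\xi'$ depend on $\lambda$ and measurably on $p$. Suppose they are uniformly bounded and uniformly Lipschitz, and $\xi' - \xi \to e \in \R^m$ as $\lambda \to 0$, uniformly in $p$ and $x \in \supp \chi$. Then
	\begin{align}
		\lambda^{-1} B_{\chi} \bigl ( v(p + \lambda \xi) , v(p + \lambda \xi') \bigr ) \longrightarrow e \cdot N^{\chi}(p)
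		\qquad \text{in } L^1_{\mathrm{loc}}(\mathcal{P},\Sch_1) .
		\label{eqn:hadamard}
	\end{align}
\end{prop}
\begin{proof}
	We may assume $\chi \leq 1$. Note that $\zeta$ is continuous by Lemma~\ref{lem:basic}.

	\emph{Step 1: construction of $N^{\chi}$.} On almost every line $t \mapsto p(t)$ parallel to the $i$th axis, $\zeta$ is absolutely continuous. By Lemma~\ref{lem:key}~(ii) the sewing lemma applies to $B(t,t') = B_{\chi} \bigl ( v(p(t)) , v(p(t')) \bigr )$. By Lemma~\ref{lem:key}~(i) the increments of $I$ are bounded by $C$ times those of $\zeta$, so $I$ is absolutely continuous. As $\Sch_1$ is a separable dual space, $I$ is the integral of its derivative, which we call $N_i^{\chi}$. Where both $I$ and $\zeta$ are differentiable, $N_i^{\chi}$ is the limit of $B(t,t') / (t' - t)$. Hence it is measurable in $p$ and additive in $\chi$, and for finite families with $\sum_j \chi_j \leq 1$
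	\begin{align}
		\sum_j \norm{N_i^{\chi_j}(p)}_1 \leq C \, \partial_{p_i} \zeta(p)
		\qquad \text{almost everywhere.}
		\label{eqn:N_bound}
	\end{align}

	\emph{Step 2: constant profiles.} Fix a compact set $\mathcal{P}' \subset \mathcal{P}$ and let $\one = (1,\ldots,1)$. All weights which occur below lie between $v(p - \ell \lambda \one)$ and $v(p + \ell \lambda \one)$ for a fixed $\ell$. The corresponding increment $\varpi_{\lambda}(p)$ of $\zeta$ tends to zero uniformly on $\mathcal{P}'$, and its integral is $O(\lambda)$. Thus
	\begin{align}
		\lambda^{-1} \varpi_{\lambda}^{5/4} \longrightarrow 0 \qquad \text{in } L^1(\mathcal{P}') ,
		\label{eqn:negligible}
	\end{align}
	and the error terms of Lemma~\ref{lem:key} and of the sewing lemma are negligible.

	Write $[\xi,\xi']_{\chi}$ for the left-hand side of \eqref{eqn:hadamard}. Join two fixed vectors $\xi , \xi' \in \R^m$ by a path of $m$ segments parallel to the axes. Lemma~\ref{lem:key}~(ii) splits $[\xi,\xi']_{\chi}$ along the path and, with $z = v$, reverses segments. So by Step~1, $[\xi,\xi']_{\chi}$ equals the line integral $\int N^{\chi}(p + \lambda \eta) \cdot \dd \eta$ up to negligible terms. Translations are continuous in $L^1$, and hence
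	\begin{align}
		[\xi,\xi']_{\chi} \longrightarrow (\xi' - \xi) \cdot N^{\chi} \qquad \text{in } L^1(\mathcal{P}',\Sch_1) .
		\label{eqn:constant}
	\end{align}

	\emph{Step 3: general profiles.} Given $\delta \in (0,1)$, write $\chi$ as a finite sum of smooth $\chi_j \geq 0$ on whose supports each component of $\xi$ oscillates by at most $\delta$. For small $\lambda$ we can choose $\xi_j \in \delta \Z^m$, measurably in $p$, such that both $\xi$ and $\xi' - e$ lie componentwise between $\xi_j$ and $\xi_j + 4 \delta \one$ on $\supp \chi_j$. Up to negligible terms, Lemma~\ref{lem:key}~(ii) gives
	\begin{align*}
		[\xi,\xi']_{\chi_j} - [\xi_j , \xi_j + e]_{\chi_j} = [\xi_j + e , \xi']_{\chi_j} - [\xi_j , \xi]_{\chi_j} ,
	\end{align*}
	and Lemma~\ref{lem:key}~(iii) bounds the trace norm of the right-hand side by
	\begin{align*}
		\norm{[\xi_j + e , \xi_j + e + 4 \delta \one]_{\chi_j}}_1 + \norm{[\xi_j , \xi_j + 4 \delta \one]_{\chi_j}}_1 .
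	\end{align*}
	Although $\xi_j$ depends on $\lambda$ and $p$, it ranges over a fixed finite set, and the limits in \eqref{eqn:constant} do not depend on it. We may therefore pass to the limit, sum over $j$ and use \eqref{eqn:N_bound}:
	\begin{align*}
		\limsup_{\lambda \to 0} \int_{\mathcal{P}'} \dd p \, \norm{[\xi,\xi']_{\chi} - e \cdot N^{\chi}}_1
		\leq 8 \delta \sum_{i,j} \int_{\mathcal{P}'} \dd p \, \norm{N_i^{\chi_j}}_1
		\leq C \delta \int_{\mathcal{P}'} \dd p \, \lvert \nabla \zeta \rvert .
	\end{align*}
	The constant does not depend on $\delta$, which was arbitrary.
\end{proof}

\begin{cor}\label{cor:hadamard}
	Suppose Assumption~\ref{ass:monotone} holds, let $r_0 \in \Omega$ and $v(r) = h_r^* w(r)$. There is a neighborhood $\Omega_0$ of $r_0$ such that for every $L$, almost every $\kappa$ and every smooth $\chi \geq 0$ there is $N^{\chi} \in L^1(\Omega_0,\Sch_1)^3$ with
	\begin{align*}
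		\lambda^{-1} B_{\chi} \bigl ( v(r + \lambda \xi) + \lambda q \, , \, v(r + \lambda \xi') + \lambda q' \bigr ) \longrightarrow e \cdot N^{\chi}(r)
		\qquad \text{in } L^1(\Omega_0,\Sch_1) .
	\end{align*}
	Here $\xi$, $\xi'$ are any $\R^3$-valued profiles as in Proposition~\ref{prop:hadamard}, and $q$, $q'$ are uniformly bounded hermitian matrix functions, depending on $\lambda$ and measurably on $r$, with $\sup_r \norm{q - q'}_{L^1(\T_L)} \to 0$.
\end{cor}
\begin{proof}
	Parametrize the weights $\e^{\sigma} v(r)$ by $p$ in a small box in $\R^4$, via
	\begin{align*}
		r = r_0 + p_1 e_1 + p_2 e_2 + p_3 e_3 ,
		\qquad
		\sigma = C_0 (p_1 + p_2 + p_3) + p_4 .
	\end{align*}
	This family is continuous in measure, and by \eqref{eqn:v_monotone} it is non-decreasing in each $p_i$. For almost every $\kappa$,
	\begin{align*}
		\zeta(p) = \sum_n \sum_{j \in \{ 0 , \ldots , L-1 \}^3} \e^{4 \sigma} \, \omega_n(r , \kappa + 2 \pi j / L)^{-4}
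	\end{align*}
	is a bounded sum of $W^{1,1}_{\mathrm{loc}}$-functions which are non-decreasing in each $p_i$. By monotone convergence $\zeta \in W^{1,1}_{\mathrm{loc}}$. We apply Proposition~\ref{prop:hadamard} to profiles which leave $\sigma$ fixed. Since $B_{\chi}(\e^{\sigma} v , \e^{\sigma} w) = \e^{9 \sigma} B_{\chi}(v,w)$ and $\zeta(\e^{\sigma} w) = \e^{4 \sigma} \zeta(w)$, both \eqref{eqn:hadamard} and \eqref{eqn:negligible} hold in $L^1(\dd r)$ on the slice $\sigma = 0$. This settles the case $q = q' = 0$.

	In general, call the two weights $z = w + \lambda q$ and $z' = w' + \lambda q'$. Thanks to the parameter $p_4$, all four weights lie in the order interval of Step~2 once $\ell$ is large. In particular they tend to $v(r)$ in measure, uniformly in $r$. By Lemma~\ref{lem:key}~(ii), up to negligible terms,
	\begin{align*}
		\lambda^{-1} \bigl ( B_{\chi}(z,z') - B_{\chi}(w,w') \bigr ) = Y_{w'}^* \chi q' Y_{z'} - Y_w^* \chi q Y_z .
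	\end{align*}
	By Lemma~\ref{lem:basic}~(ii) this tends to zero in trace norm along every sequence with $\lambda \to 0$ and convergent $r$, and hence uniformly in $r$.
\end{proof}

\subsection{Regularity of the band functions}
By Lemma~\ref{lem:basic}, the band functions are continuous in $r$ under Assumption~\ref{ass:monotone}~(i). They are Lipschitz in $k$, because $\nabla_k H(r,k)$ is bounded. Whenever the inequality in Assumption~\ref{ass:monotone}~(ii) holds for a direction $e_j$, \eqref{eqn:v_monotone} implies that near $r_0$
\begin{align}
	t \mapsto \e^{- C_0 t} \, \lvert \omega_n(r + t e_j , k) \rvert \quad \text{is non-increasing.}
	\label{eqn:band_monotone}
\end{align}
We will also use that a continuous monotone function which is locally Lipschitz outside a closed countable set is absolutely continuous. Indeed, the singular part of its derivative has no atoms and is carried by that set.

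\begin{proof}[Proof of Theorem~\ref{thm:examples}]
	(i) Take $u = 0$. The band functions are Lipschitz by Lemma~\ref{lem:basic}~(i).

	(ii) Let $\mathcal{C} := \{ F = 0 , \, \nabla_y F = 0 \} \subset \R^3 \times \T^3$. For $1 \leq m \leq 4$, consider $m$ distinct points $(r,y_i) \in \mathcal{C}$ over the same $r$ at which the vectors $\nabla_r F$ are linearly dependent. This is a condition of codimension $4m + (4 - m)$ on the $1$-jets of $F$, whereas there are only $3 + 3m$ variables. By the multijet transversality theorem \cite[Theorem~II.4.13]{GG73}, there is a residual set of $F$ in the Whitney topology for which no such configuration exists and $\mathcal{C}$ is a two-dimensional manifold. Each interface $\{ F(r,\cdot) = 0 \}$ then has at most three singular points, and $\nabla_r F$ takes independent values at them. In particular the interface is a null set, which gives Assumption~\ref{ass:monotone}~(i).

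	Given $r_0$, choose a unit vector $e$ with $e \cdot \nabla_r F < 0$ at the singular points, and put
	\begin{align*}
		u(r,y) := - \ell \, \bigl ( e \cdot (r - r_0) \bigr ) \, \nabla_y F(r_0,y) ,
		\qquad
		\widetilde{F}(r,y) := F \bigl ( r , h_r(y) \bigr ) .
	\end{align*}
	At $r_0$ we have $e \cdot \nabla_r \widetilde{F} = e \cdot \nabla_r F - \ell \lvert \nabla_y F \rvert^2$, which for large $\ell$ is negative on the whole compact interface. So $e_j \cdot \nabla_r \widetilde{F} < 0$ on $\{ \widetilde{F} = 0 \}$ for $r$ near $r_0$ and any $e_j$ near $e$. The sets $\{ \widetilde{F}(r,\cdot) < 0 \}$ therefore grow in the directions $e_j$, and Assumption~\ref{ass:monotone}~(ii) follows.

	Let $\Sigma \subset \R^3$ be the projection of $\mathcal{C}$, a closed set. If $r_0 \notin \Sigma$, every $e$ is admissible, and \eqref{eqn:band_monotone} for opposite directions shows that $\omega_n$ is Lipschitz near $r_0$. For general $r_0$, Sard's theorem for the projection $\mathcal{C} \to \R^3 / \R e_j$ shows that almost every line in direction $e_j$ meets $\Sigma$ in a countable set. On such a line $\omega_n$ is absolutely continuous near $r_0$, and its variation is uniformly bounded by \eqref{eqn:band_monotone}. Hence $\omega_n \in W^{1,1}_{\mathrm{loc}}$.

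	(iii) Assumption~\ref{ass:monotone}~(i) is clear, and (ii) holds with $u = 0$ and $e_j \cdot \nabla s(r_0) > 0$. Let $w^{\sigma}$ be the periodic weight with inclusion $\{ F_0 < \sigma \}$ and $\nu_n(\sigma,k)$ its band functions, so that $\omega_n(r,k) = \nu_n(s(r),k)$. Then $\lvert \nu_n \rvert$ is continuous and non-increasing in $\sigma$.

	A Lipschitz subanalytic function has only finitely many Clarke critical values on a compact set \cite{BDLS05}. Let $\sigma_0$ be any other value. A partition of unity gives a smooth vector field on $\T^3$ along whose flow $\psi_t$ the function $F_0$ increases at rate at least $1$ near $\{ F_0 = \sigma_0 \}$. For $\sigma$ near $\sigma_0$ and small $t > 0$ it follows that $\{ F_0 < \sigma + t \} \subseteq \psi_t \{ F_0 < \sigma \}$, and so $\psi_t^* w^{\sigma + t} \leq (1 + C t) \, w^{\sigma}$. By covariance and Lemma~\ref{lem:basic}~(i),
	\begin{align*}
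		\lvert \nu_n(\sigma,k) \rvert \geq \lvert \nu_n(\sigma + t,k) \rvert \geq (1 + C t)^{-1} \lvert \nu_n(\sigma,k) \rvert .
	\end{align*}
	Thus $\nu_n(\cdot,k)$ is locally Lipschitz outside a finite set, and therefore absolutely continuous. As $s$ is a local coordinate on $\Omega$, we conclude $\omega_n \in W^{1,1}_{\mathrm{loc}}$.
\end{proof}

\subsection{Comparison to existing literature}
For a smooth interface, the first variation of a Maxwell eigenvalue is a surface integral which treats the normal and tangential field components differently \cite{JISWJF02}. Straightening such interfaces is an established device in waveguide theory \cite{SJJF02}. Lemma~\ref{lem:straighten} is a two-scale version of it, and the operator-valued calculus to which it leads goes back to \cite{GMS91,PST03}.

Shape derivatives around irregular sets are usually taken along the flow of a vector field (e.~g.~\cite{LP07}). Proposition~\ref{prop:hadamard} needs no such flow, and in exchange it holds in $L^1$ with respect to the parameter. Its closest relative is the representation formula of Capdeboscq and Vogelius \cite{CV03} for conductivity inhomogeneities of small volume and arbitrary shape, where the limit exists along subsequences. The comparison of the energy in an inclusion with the change of an effective operator, used in Step~1 of Lemma~\ref{lem:key}, is familiar from size estimates in inverse problems \cite{KSS97}. Estimate \eqref{eqn:divcurl} is a quantitative form of the div-curl lemma of Murat and Tartar \cite{Mur78}.

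To the best of our knowledge, the control by $\zeta$ with the gain $\varpi^{1/4}$, and Proposition~\ref{prop:hadamard}, are new. Operator estimates for locally periodic media are known in homogenization (see \cite{Sen26} and references therein), but they concern waves much longer than the period.

\section{$M_{\lambda}$ and $H_{\lambda}$ as $\Psi$DOs}\label{sec:pseudo}

\subsection{Proof of Theorem~\ref{thm:smooth}}
Let $V_{\lambda}$ belong to the map $X_{\lambda}$ of Lemma~\ref{lem:straighten}. Then $V_{\lambda} M_{\lambda} V_{\lambda}^{-1} = W_{\lambda}(\lambda x , x) \, \Rot$ with $W_{\lambda} = v_{\lambda}^{-1}$. By that lemma and Assumption~\ref{ass:smooth}~(iii), all derivatives of $W_{\lambda}(r,y)$ in $(\lambda,r)$ are bounded uniformly in $y$. So the multiplication operators $W_{\lambda}(r)$ form a symbol of order $0$, and Taylor's formula in $\lambda$ gives its asymptotic expansion. It is equivariant because it commutes with scalar functions of $y$.

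For fixed $y$, the operator $\ii \lambda \nabla_k$ multiplies the term $\e^{- \ii k \cdot (y + \gamma)} \Psi(y + \gamma)$ of $\Zak \Psi$ by $\lambda (y + \gamma)$. Hence $\Zak \, W_{\lambda}(\lambda x , x) \, \Zak^{-1} = \Op_{\lambda}(W_{\lambda})$. Also $\Zak \, \Rot \, \Zak^{-1} = \Op_{\lambda}(\Rot(\cdot))$, and this equivariant symbol is affine in $k$. The Moyal product of the two symbols therefore consists of exactly the two terms in \eqref{eqn:symbol}. If $\Xi = \id$ and $u = 0$, then $X_{\lambda} = \id$ and $W_{\lambda} = w^{-1}$. In that case the only term of positive order in $\lambda$ is independent of $k$, so the symbol is of type $1$. \qed

\subsection{Symbols in trace norm}
We say that a family of operators $E_{\lambda}$ \emph{freezes} to $E(r)$ if it is uniformly bounded, if $1_{\beta} E_{\lambda} 1_{\beta'} = 0$ for $\lvert \beta - \beta' \rvert > C$, and if
\begin{align*}
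	T_{\beta} E_{\lambda} T_{-\beta} \to E(r) \quad \text{$*$-strongly whenever } \lambda \to 0 , \; \beta \in \Gamma , \; \lambda \beta \to r .
\end{align*}
The limit is then periodic, and a diagonal argument shows that it is $*$-strongly continuous in $r$. Examples are $T_{\gamma}$, multiplication by $\alpha(\lambda x)$ for bounded continuous $\alpha$, and $\OpL(E)$. Under Assumption~\ref{ass:monotone}~(i), $w_{\lambda}$ freezes to $w(r)$ by dominated convergence.

\begin{lem}\label{lem:calculus}
	The relation $\simeq$ is linear and has the following properties.
	\begin{enumerate}[(i)]
		\item If $A_{\lambda} \simeq A$, then $\limsup \lambda^3 \norm{A_{\lambda}}_1 \leq \norm{A}_{\Lone}$ and $\lambda^3 \Tr A_{\lambda} \to \int \dd r \, \dd k \, \Tr A(r,k)$.
		\item If $A_{\lambda} \simeq A$ and $E_{\lambda}$ freezes to $E$, then $E_{\lambda} A_{\lambda} \simeq E A$ and $A_{\lambda} E_{\lambda} \simeq A E$.
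		\item If $A^j_{\lambda} \simeq A^j$ and $A^j \to A$ in $\Lone$, then $A_{\lambda}^{j(\lambda)} \simeq A$ whenever $j(\lambda) \to \infty$ slowly enough.
		\item If any family of weights $w_{\lambda}$ freezes to $w(r)$, then $w_{\lambda}^{\pm 1/2}$, $\e^{\ii \tau H_{\lambda}}$ and $f(H_{\lambda})$, $f \in \mathcal{A}$, freeze to the corresponding operators for $w(r)$. Moreover, $\alpha(\lambda x) f(H_{\lambda}) \simeq \alpha(r) f(H(r,k))$ for $\alpha \in C_{\mathrm{c}}(\R^3)$.
	\end{enumerate}
\end{lem}
Note that by (i) and (ii), a family has at most one symbol.
\begin{proof}
	In (i) and (ii) we may assume $A$ is elementary and $A_{\lambda} = \OpL(A)$.

	(i) The trace is a Riemann sum. For the norm, tile space by cubes $\mathcal{Q}$ of $\ell^3$ cells with corners $\beta_{\mathcal{Q}}$. Then $\OpL(A)$ differs from $\sum_{\mathcal{Q}} 1_{\mathcal{Q}} A(\lambda \beta_{\mathcal{Q}}) 1_{\mathcal{Q}}$ by $O(1/\ell) + o(1)$ in the norm $\lambda^3 \norm{\cdot}_1$. Use the polar decomposition to write $A(r) = A_1 A_2$ with $\lvert A_1 \rvert = A_2 = \lvert A(r) \rvert^{1/2}$. Then
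	\begin{align*}
		\norm{1_{\mathcal{Q}} A(r) 1_{\mathcal{Q}}}_1 \leq \norm{1_{\mathcal{Q}} A_1}_2 \norm{A_2 1_{\mathcal{Q}}}_2 = \ell^3 \int_{\BZ} \dd k \, \norm{A(r,k)}_1 .
	\end{align*}
	Sum over $\mathcal{Q}$, let $\lambda \to 0$ and then $\ell \to \infty$.

	(ii) The symbol $E A$ is elementary, and $E_{\lambda} \OpL(A) - \OpL(E A)$ has $O(\lambda^{-3})$ non-zero blocks. Translated to the origin, the blocks in row $\beta$ tend to zero in trace norm along every sequence with $\lambda \to 0$ and convergent $\lambda \beta$. By compactness they do so uniformly. The other product is treated in the same way.

	(iii) Choose elementary $E^i \to A$. By (i) there are $\lambda_j \downarrow 0$ such that $\lambda^3 \norm{A^j_{\lambda} - \OpL(E^i)}_1 \leq \norm{A^j - E^i}_{\Lone} + 1/j$ for $\lambda \leq \lambda_j$ and $i \leq j$. Any $j(\lambda) \to \infty$ with $\lambda \leq \lambda_{j(\lambda)}$ will do.

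	(iv) We have $(H_w - \ii)^{-1} = w^{1/2} (\Rot - \ii w)^{-1} w^{1/2}$. So local convergence of the weights in measure implies strong resolvent convergence, by the resolvent identity. Together with finite speed of propagation this proves the first claim. The blocks of $f(H_{\lambda})$ can be computed on a fixed torus, where they converge in trace norm by Lemma~\ref{lem:basic}~(ii). The second claim now follows as in (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $\mathcal{G}$ be the set of pairs $(A,B) \in \Lone \times \Lone$ for which there are $A_{\lambda} \simeq A$, preserving the domain of $H_{\lambda}$, with $\frac{\ii}{\lambda} [H_{\lambda} , A_{\lambda}] \simeq B$. Part (i) asserts that $\bigl ( a(H) , \{ \omega , a \} \bigr ) \in \mathcal{G}$.

\emph{Step 1: only diagonal blocks matter.} By Lemma~\ref{lem:calculus}, $\mathcal{G}$ is a closed subspace which is invariant under conjugation by $\e^{\ii \tau H(r,k)}$. This conjugation is a strongly continuous group on $\Lone$. Since $H(r,k)$ has pure point spectrum, the averages of $A$ over $\tau \in [0,\tau_0]$ converge in $\Lone$, as $\tau_0 \to \infty$, to the part $A^{\mathrm{d}}$ which is block diagonal with respect to the eigenspaces of $H(r,k)$. Hence $(A,B) \in \mathcal{G}$ implies $(A^{\mathrm{d}} , B^{\mathrm{d}}) \in \mathcal{G}$.

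\emph{Step 2: straightening.} By a partition of unity we may assume that the $r$-support of $a$ lies in a small neighborhood $\Omega_0$ of a point $r_0$. Multiply $u$ by a cutoff in $r$ which equals $1$ near $r_0$, so that $\norm{D_y u}_{\infty} \leq 1/2$. Take $\Omega_0$ so small that the cutoff equals $1$ near its closure and Corollary~\ref{cor:hadamard} applies.

Lemma~\ref{lem:straighten} with $\Xi = \id$ gives smooth maps $X_{\lambda}$, and $X_{\lambda}(\cdot + \beta) - \beta \to h_r$ in $C^1_{\mathrm{loc}}$ when $\lambda \beta \to r$. Consequently $w_{\lambda} \circ X_{\lambda}$ freezes to $\widetilde{w}(r)$ and $X_{\lambda}^* w_{\lambda}$ to $v(r)$. The unitaries $(X_{\lambda}^* w_{\lambda})^{1/2} V_{\lambda} w_{\lambda}^{-1/2}$ freeze to periodic unitaries which intertwine $H(r)$ and $H_{v(r)}$. By Lemma~\ref{lem:calculus}~(ii) it suffices to treat the medium $X_{\lambda}^* w_{\lambda}$, which we call $w_{\lambda}$ again. Expanding $(1 - \lambda D_r u)^{-1}$ in \eqref{eqn:v_lambda} shows that it has the form
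\begin{align}
	w_{\lambda}(x) = v \bigl ( \lambda X_{\lambda}(x) , x \bigr ) + \lambda \, q_{\lambda}(x) ,
	\label{eqn:straightened}
\end{align}
where $q_{\lambda}$ is a bounded hermitian matrix function which also freezes.

\emph{Step 3: an exact commutator.} Fix $\alpha \in C^{\infty}_{\mathrm{c}}(\Omega_0)$, $\gamma \in \Gamma$ and $\phi , g \in \mathcal{A}$ with $\phi$ real. For any weight put $J_w := w^{-1/2} \phi(H_w)$. Abbreviate $w'_{\lambda} := w_{\lambda}(\cdot + \gamma)$, $J := J_{w_{\lambda}}$ and $J' := J_{w'_{\lambda}}$, and define
\begin{align*}
	A_{\lambda} := J^* \, \alpha(\lambda x) \, w_{\lambda} \, T_{\gamma} \, J \, g(H_{\lambda}) ,
	\qquad
	a(r,k,\omega) := \alpha(r) \, \e^{\ii k \cdot \gamma} \, \phi(\omega)^2 g(\omega) .
\end{align*}
Then $A_{\lambda} \simeq a(H)$ by Lemma~\ref{lem:calculus}. On the appropriate domains we have $H_{\lambda} J^* w_{\lambda} = J^* \Rot$ and $\Rot \, T_{\gamma} J = w'_{\lambda} T_{\gamma} J H_{\lambda}$. Moreover, $T_{\gamma} J = J' T_{\gamma}$. It follows that
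\begin{align}
	\frac{\ii}{\lambda} [H_{\lambda} , A_{\lambda}] &= J^* \bigl ( \nabla \alpha(\lambda x) \cdot \bA \bigr ) T_{\gamma} J \, g(H_{\lambda}) + \ii \, \Force_{\lambda} \, T_{\gamma} \, H_{\lambda} \, g(H_{\lambda}) ,
	\label{eqn:commutator}
	\\
	\Force_{\lambda} &:= \lambda^{-1} J^* \, \alpha(\lambda x) \, (w'_{\lambda} - w_{\lambda}) \, J' .
	\notag
\end{align}
Lemma~\ref{lem:calculus} takes care of everything in \eqref{eqn:commutator} except for $\Force_{\lambda}$.

\emph{Step 4: the symbol of $\Force_{\lambda}$.} Choose $0 \leq \chi \in C^{\infty}_{\mathrm{c}}(\R^3)$ with $\sum_{\beta} \chi(\cdot - \beta) = 1$. Then
\begin{align*}
	\Force_{\lambda} = \sum_{\beta \in \Gamma} T_{-\beta} D_{\lambda}(\beta) T_{\beta} ,
	\qquad
	D_{\lambda}(\beta) := \lambda^{-1} J_z^* \, \alpha(\lambda \beta + \lambda x) \, \chi \, (z' - z) \, J_{z'} ,
\end{align*}
with $z := w_{\lambda}(\cdot + \beta)$ and $z' := z(\cdot + \gamma)$. The operators $D_{\lambda}(\beta)$ live in a fixed ball and depend only on the weights there.

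For $r \in \Omega_0$ let $\beta = \lfloor r / \lambda \rfloor$, componentwise. By \eqref{eqn:straightened}, $z = v(r + \lambda \xi) + \lambda q$ and $z' = v(r + \lambda \xi') + \lambda q'$, where
\begin{align*}
	\xi := X_{\lambda}(\cdot + \beta) - r / \lambda ,
	\qquad
	q := q_{\lambda}(\cdot + \beta) ,
	\qquad
	\xi' := \xi(\cdot + \gamma) ,
	\qquad
	q' := q(\cdot + \gamma) .
\end{align*}
On bounded sets these profiles are uniformly bounded and Lipschitz, and $\xi' - \xi = \gamma + O(\lambda)$. Also $q - q' \to 0$ in $L^1_{\mathrm{loc}}$, uniformly in $r$, because $q_{\lambda}$ freezes. Multiply $\xi$, $\xi'$, $q$ and $q'$ by a cutoff which equals $1$ on the fixed ball, and regard them as functions on a large torus $\T_L$. We choose $\kappa$ as in Corollary~\ref{cor:hadamard}.

On the torus, $J_w = Y_w C_w$ with $C_w := w^{-1/2} H_w^4 \phi(H_w)$. The weights $z$ and $z'$ tend to $v(r)$ in measure, uniformly in $r$. By Lemma~\ref{lem:basic}~(ii), $C_z$ and $C_{z'}$ tend to $C_{v(r)}$ in norm, and $\norm{(z' - z) J_{z'}}_1 \to 0$. The latter allows us to replace $\alpha(\lambda \beta + \lambda x) = \alpha(r) + O(\lambda)$ by $\alpha(r)$. Corollary~\ref{cor:hadamard} now gives
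\begin{align}
	\int \dd r \, \bigl \lVert D_{\lambda}(\lfloor r / \lambda \rfloor) - \alpha(r) D(r) \bigr \rVert_1 \longrightarrow 0 ,
	\qquad
	D(r) := C_{v(r)}^* \, \bigl ( \gamma \cdot N^{\chi}(r) \bigr ) \, C_{v(r)} .
	\label{eqn:D}
\end{align}
The operators $D(r)$ live in the same ball, so we may view them on $\R^3$ and put $\Force(r) := \sum_{\beta} T_{-\beta} D(r) T_{\beta}$. Up to conjugation by $\e^{\ii k \cdot y}$, its fibers are trigonometric polynomials in $k$ of fixed degree. Hence
\begin{align}
	\norm{\nabla_k^j \Force(r,k)}_1 \leq C_j \norm{D(r)}_1 ,
	\qquad j \geq 0 .
	\label{eqn:force_smooth}
\end{align}
Approximate $\alpha D$ in $L^1(\dd r)$ by a continuous, compactly supported $D'$ which lives in the same ball. The operator $\sum_{\beta} T_{-\beta} D'(\lambda \beta) T_{\beta}$ has the elementary symbol $\sum_{\beta} T_{-\beta} D'(r) T_{\beta}$. So \eqref{eqn:D} and \eqref{eqn:force_smooth} prove $\Force_{\lambda} \simeq \alpha \Force$.

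\emph{Step 5: the diagonal blocks.} We repeat Step~4 with $\xi = 0$, $\xi' = \gamma$ and $q = q' = 0$. The limit in Corollary~\ref{cor:hadamard} is the same. With $v = v(r)$ and $v' = v(r + \lambda \gamma)$, the periodic operators $\lambda^{-1} J_v^* (v' - v) J_{v'}$ therefore converge to $\Force$ in $L^1(\Omega_0 \times \BZ , \Sch_1)$. Along a subsequence they converge for almost every $(r,k)$.

Fix such a point with $k \neq 0$, at which in addition all $\omega_n$ have derivatives in the direction $\gamma$ and in the directions $k_j$, and at which these agree for equal eigenvalues. Let $\omega'_n$ and $\varphi'_n$ be the eigenvalues and orthonormal eigenvectors at $(r + \lambda \gamma , k)$. By Lemma~\ref{lem:basic}~(ii), along a further subsequence the $\varphi'_n$ converge to orthonormal eigenvectors $\varphi_n$ at $(r,k)$. For the fields $\Psi_m = v^{-1/2} \varphi_m$ and $\Psi'_n = v'^{\, -1/2} \varphi'_n$, the symmetry of $\Rot(k)$ gives
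\begin{align*}
	\omega'_n \, \langle \Psi_m , (v' - v) \Psi'_n \rangle = (\omega_m - \omega'_n) \, \langle \Psi_m , v \Psi'_n \rangle .
\end{align*}
Multiply by $\lambda^{-1} \phi(\omega_m) \phi(\omega'_n)$ and pass to the limit. For $\omega_m = \omega_n$ we obtain
\begin{align}
	\omega_n \, \langle \varphi_m , \Force(r,k) \varphi_n \rangle = - \phi(\omega_n)^2 \, (\gamma \cdot \nabla_r \omega_n) \, \delta_{mn} .
	\label{eqn:HF}
\end{align}
Varying $k$ instead of $r$ gives the usual formula $\langle \Psi_m , \bA \Psi_n \rangle = \nabla_k \omega_n \, \delta_{mn}$. The block of the symbol of \eqref{eqn:commutator} on the eigenspace of $\omega_n$ is therefore the scalar
\begin{align*}
	\e^{\ii k \cdot \gamma} \, \phi(\omega_n)^2 g(\omega_n) \, \bigl ( \nabla_k \omega_n \cdot \nabla \alpha - \ii \alpha \, \gamma \cdot \nabla_r \omega_n \bigr ) .
\end{align*}
The block on the kernel vanishes, as $g(0) = 0$. So the diagonal part is $\{ \omega , a \}$, and Step~1 gives $\bigl ( a(H) , \{ \omega , a \} \bigr ) \in \mathcal{G}$ for the functions $a$ of Step~3.

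\emph{Step 6: general observables.} Given $a$, choose a real $\phi \in \mathcal{A}$ without zeros on its $\omega$-support. Then $a / \phi^2$ can be approximated uniformly, together with its first derivatives in $r$ and $k$, by finite sums of functions $\alpha(r) \e^{\ii k \cdot \gamma} g(\omega)$, with the $\alpha$ supported in a fixed compact set $\Omega_1 \subset \Omega_0$. By Lemma~\ref{lem:basic}~(i), $\lvert \omega_n \rvert$ is comparable to its vacuum value, which grows like $\lvert n \rvert^{1/3}$. By \eqref{eqn:band_monotone}, $\int_{\Omega_1} \dd r \, \lvert \nabla_r \omega_n \rvert \leq C \lvert n \rvert^{1/3}$. Hence
\begin{align*}
	\sum_n \int_{\Omega_1 \times \BZ} \dd r \, \dd k \; \phi(\omega_n)^2 \bigl ( 1 + \lvert \nabla_r \omega_n \rvert + \lvert \nabla_k \omega_n \rvert \bigr ) < \infty ,
\end{align*}
and the approximating pairs converge in $\Lone \times \Lone$. Since $\mathcal{G}$ is closed, part (i) is proven.

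\emph{Step 7: proof of (ii).} Replace $a_t$ by a piecewise linear interpolation in $t$. This keeps $a_0$ and $a_T$, and it changes the right-hand side arbitrarily little. Quantize the observables at the nodes as in part (i), and interpolate linearly to get $A_{\lambda}(t)$. The $t$-derivative of $\e^{\ii (T - t) H_{\lambda} / \lambda} A_{\lambda}(t) \e^{- \ii (T - t) H_{\lambda} / \lambda}$ is unitarily equivalent to
\begin{align*}
	\partial_t A_{\lambda}(t) - \frac{\ii}{\lambda} [H_{\lambda} , A_{\lambda}(t)] \simeq (\partial_t a_t)(H) - \{ \omega , a_t \} .
\end{align*}
The norm $\lambda^3 \norm{\cdot}_1$ of this family is bounded uniformly in $t$ and small $\lambda$. Integrate over $t$, and apply Fatou's lemma and Lemma~\ref{lem:calculus}~(i). The latter also shows that the choice of $A_{\lambda}$ and $A'_{\lambda}$ is irrelevant. \qed

\subsection{Proof of Corollary~\ref{cor:rays}}
We work near a point of $\mathcal{O}$ and write $\omega_n(r,k) = \nu_n(s(r),k)$ as before. By analytic perturbation theory, all $k$-derivatives of $\nu_n$ and $\pi_n$ are locally bounded. As $\nu_n$ is continuous, so are its $k$-derivatives. Equations \eqref{eqn:force_smooth} and \eqref{eqn:HF}, with $\gamma \cdot \nabla s \neq 0$ and $\phi(\omega_n) \neq 0$, show that $\partial_{\sigma} \nu_n$ is integrable in $\sigma$ with values in $C^2$ of $k$.

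Take $\sigma = s(r)$ as a coordinate, and let $\eta \in \R^5$ consist of two further coordinates for $r$ and of $k$. The Hamiltonian vector field has the form
\begin{align*}
	\nabla_k \omega_n \cdot \nabla_r - \nabla_r \omega_n \cdot \nabla_k = \mathsf{v} \, (\partial_{\sigma} + b \cdot \nabla_{\eta}) ,
	\qquad
	\mathsf{v} := \nabla s \cdot \nabla_k \omega_n \neq 0 .
\end{align*}
Here $\mathsf{v}$ is continuous, and $b$ and $1 / \mathsf{v}$ are integrable in $\sigma$ with values in $C^2$ of $\eta$. With $\sigma$ as the independent variable, the ray equations become $\dd \eta / \dd \sigma = b$, $\dd t / \dd \sigma = 1 / \mathsf{v}$. By Carath\'eodory's theorem they have unique solutions, which depend on the initial data in a $C^1$ fashion. This gives the flow.

It also gives flow boxes. Each nearby point can be written uniquely as $(\sigma,\eta) = \Phi_{\tau}(\sigma_0,\eta_0)$, and $(\sigma,\eta) \mapsto (\tau,\eta_0)$ is a homeomorphism with continuous $\eta$-derivatives and an integrable $\sigma$-derivative. For smooth $\theta$ of small support and small $t$, put $a_t := \theta(\tau + t , \eta_0) = a_0 \circ \Phi_t$. This function solves the Liouville equation
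\begin{align*}
	\partial_t a_t = \nabla_k \omega_n \cdot \nabla_r a_t - \nabla_r \omega_n \cdot \nabla_k a_t
\end{align*}
almost everywhere. Its derivatives in $t$ and $k$ are continuous, and those in $r$ are integrable. Since $\nabla_k \omega_n$ is bounded and $\nabla_r \omega_n$ is integrable, the mollifications of $a_t$ solve the equation up to errors which tend to zero in $L^1$. Multiplied by a cutoff in $\omega$ which isolates the $n$th band over the box, they are scalar observables. So Theorem~\ref{thm:main}~(ii) proves the claim for $a_0$ and short times.

Such $a_0$ are uniformly dense among the continuous functions supported in a smaller box. By Lemma~\ref{lem:calculus}~(i) the claim extends to all of those. Finally, cover the compact set $\bigcup_{0 \leq t \leq T} \Phi_{-t}(\supp a)$ by finitely many boxes, use a partition of unity and iterate in time. \qed

\subsection{Proof of Proposition~\ref{prop:sharp}}
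(i) For $0 \leq r_1 \leq 1$ the frozen weight is a scalar function of $y_1$ with mean $1 + \frac{2}{\pi} \arcsin \sqrt{r_1}$. If $\bA_1 \Psi_0 = \Psi_0$, then $\Psi_0 \exp \bigl ( \ii \omega \int_0^{x_1} w \bigr )$ solves $\Rot \, \Psi = \omega w \Psi$. At $k_0 = (1,0,0)$ we thus find the eigenvalue
\begin{align}
	\bigl ( 1 + \tfrac{2}{\pi} \arcsin \sqrt{r_1} \bigr )^{-1} = 1 - \tfrac{2}{\pi} \sqrt{r_1} + O(r_1) .
	\label{eqn:root}
\end{align}
So one of the bands with $\omega_n(0,k_0) = 1$ is not Lipschitz in $r_1$. The bands of a smooth symbol $W_0(r) \Rot(k)$ are Lipschitz by Lemma~\ref{lem:basic}~(i).

(ii) Theorem~\ref{thm:main} applies by Theorem~\ref{thm:examples}~(iii). Let $a$ be equal to $k_1$ near $(r,k,\omega) = (0,k_0,1)$. Suppose $A_{\lambda} \simeq a(H)$ is uniformly bounded and $\norm{[H_{\lambda} , A_{\lambda}]} \leq C \lambda$. For any scalar observable $b$, let $B_{\lambda}$ be its quantization from Theorem~\ref{thm:main}~(i). Then
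\begin{align*}
	\lambda^3 \, \bigl \lvert \Tr \bigl ( A_{\lambda} \tfrac{\ii}{\lambda} [H_{\lambda} , B_{\lambda}] \bigr ) \bigr \rvert
	= \lambda^3 \, \bigl \lvert \Tr \bigl ( \tfrac{\ii}{\lambda} [H_{\lambda} , A_{\lambda}] B_{\lambda} \bigr ) \bigr \rvert
	\leq C \lambda^3 \norm{B_{\lambda}}_1 .
\end{align*}
Approximate $\{ \omega , b \}$ by elementary symbols. Lemma~\ref{lem:calculus}~(i) and (ii) then show that the left-hand side tends to $\lvert \int \Tr (a(H) \{ \omega , b \}) \rvert$. Commutators have trace zero, so Theorem~\ref{thm:main}~(i) also gives $\int \Tr \{ \omega , a b \} = 0$. Therefore
\begin{align*}
	\Bigl \lvert \int \dd r \, \dd k \, \Tr \bigl ( b(H) \{ \omega , a \} \bigr ) \Bigr \rvert \leq C \norm{b(H)}_{\Lone}
\end{align*}
for all $b$. By duality with respect to the measure $\sum_n \delta(\omega - \omega_n) \, \dd r \, \dd k$, the bracket $\{ \omega , a \}$ is essentially bounded. Thus $\partial_{r_1} \omega_n$ is bounded near $(0,k_0)$ for every band with $\omega_n(0,k_0) = 1$. Being continuous, these bands are then Lipschitz in $r_1$ at $k_0$, which contradicts \eqref{eqn:root}. \qed

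\end{document}
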